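\documentclass[twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Recolouring stable Kneser graphs]{Recolouring stable Kneser graphs:\\
a short proof of a theorem of Schultz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SG_{n,k}$ be the stable Kneser graph of $n$-sets in a cycle of
length $2n+k$. Schultz proved that if $k\equiv3\pmod4$ and $n\ge2$,
then $\Hom(SG_{n,k},G)$ is non-empty and connected for some graph~$G$
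with the same chromatic number as $SG_{n,k}$, so that $SG_{n,k}$ is
not a test graph. We give a simpler proof. Its central step, realising
even permutations of the colours by recolouring one vertex at a time,
comes down to the fact that $2n+1$ points do not contain three disjoint
$n$-sets.
\end{abstract}

\maketitle

\section{Introduction}

The homomorphisms from a graph~$T$ to a graph~$G$ are the vertices of a
cell complex $\Hom(T,G)$, in which two of them span an edge when they
disagree at just one vertex of~$T$. For some graphs~$T$, high
connectivity of this complex forces $G$ to have a large chromatic
number.

\begin{defn*}[\cite{BK1}]
One calls $T$ a \emph{test graph} if $\chi(G)\ge\chi(T)+r$ holds
whenever $r\ge0$ and $\Hom(T,G)$ is $(r-1)$-connected.
\end{defn*}

We are concerned with $r=1$. Here the hypothesis says that $\Hom(T,G)$
is non-empty and connected, so only vertices and edges of the complex
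matter.

Lov\'asz's solution of Kneser's conjecture~\cite{Lov} shows that $K_2$
is a test graph, and Babson and Kozlov added the larger complete graphs
and the odd cycles~\cite{BK1,BK2}. The first graph found to lack the
property is due to Hoory and Linial~\cite{HL}. Complete graphs and odd
cycles both occur among the stable Kneser graphs $SG_{n,k}$
(Definition~\ref{def:sg}). We use two theorems on this family, and no
other results from the literature.
\begin{itemize}
\item (Schrijver~\cite{Schr}) We have $\chi(SG_{n,k})=k+2$, and deleting
any vertex lowers the chromatic number.
\item (Braun~\cite{Braun}) If $n\ge2$ and $k\ge1$, the automorphisms of
$SG_{n,k}$ are the maps induced by the permutations $x\mapsto b\pm x$ of
the ground set $\mathbb Z_{2n+k}$.
\end{itemize}

By means of characteristic classes, Schultz~\cite{S1} showed that
$SG_{n,k}$ is not a test graph when $k\notin\{0,1,2,4,8\}$ and $n$ is
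large in terms of~$k$. For $k\equiv3\pmod4$ he then found a combinatorial
argument which covers every $n\ge2$. This is the result that we reprove.

\begin{mainthm}[Schultz~\cite{S2}]
If $k\equiv3\pmod4$ and $n\ge2$, then $\Hom(SG_{n,k},G)$ is non-empty and
connected for some graph~$G$ with $\chi(G)=\chi(SG_{n,k})=k+2$.
\end{mainthm}

We keep the plan of~\cite{S2}, which divides the work between two
statements. The first concerns the colouring $c(S)=\min S$ of~$SG_{n,k}$.

\begin{thm*}[\ref{thm:sg}]
If $k\equiv3\pmod4$ and $n\ge2$, then the colourings $c\gamma$ with
$\gamma\in\Aut(SG_{n,k})$ all lie in one component of
$\Hom(SG_{n,k},K_{k+2})$.
\end{thm*}

Its core is that even permutations of the colours preserve the component
of~$c$. In~\cite{S2} this is shown for an auxiliary family of semi-stable
Kneser graphs, by an induction on~$k$ with three cases, the last of which
is reduced to $n=2$ and checked on a table. Here it follows in one step,
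for all $n$ and~$k$, from an observation on arbitrary graphs: if a colour
is used only once, then it can be permuted cyclically with two other
colours, provided that no triangle carries these three
(Lemma~\ref{lem:triangle}). To apply this we use that all colourings which
give each set one of its own elements lie in the same component. That
remark also converts two generating reflections into colour permutations
by a single argument, replacing the adjacency computations made
in~\cite{S2} for a rotation and for a reflection.

The second statement supplies the graph~$G$.

\begin{thm*}[\ref{thm:crit}]
Let $T$ be a finite graph with a colouring $c\colon T\to K_{\chi(T)}$ such
that the colourings $c\gamma$ with $\gamma\in\End(T)$ all lie in one
component of $\Hom(T,K_{\chi(T)})$. Then $\Hom(T,G)$ is non-empty and
connected for some graph~$G$ with $\chi(G)=\chi(T)$.
\end{thm*}

The construction of~$G$ is Schultz's. We check that it works by repeating
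one elementary move, without the exponential graphs, the projection to a
bouquet of circles and the lifting over a tree used in~\cite{S2}.

\section{Paths of graph homomorphisms}\label{sec:paths}

Our graphs are finite and non-empty and have no loops, and $v\sim w$
denotes adjacency. A \emph{homomorphism} $f\colon T\to G$ is a map of
vertex sets such that $v\sim w$ implies $f(v)\sim f(w)$. A
\emph{colouring} is a homomorphism to a complete graph, and $\End(T)$ is
the set of homomorphisms $T\to T$.

\begin{defn}
For homomorphisms $f,g\colon T\to G$, the notation $f\simeq g$ means that
there are homomorphisms $f=f_0,f_1,\dots,f_L=g$ in which consecutive terms
differ at no more than one vertex. The classes of~$\simeq$ are thus the
vertex sets of the components of $\Hom(T,G)$.
\end{defn}

Composing with an automorphism of $T$ or of~$G$ preserves~$\simeq$, so
both automorphism groups act on the set of components. In particular
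\[
\{\gamma\in\Aut(T): f\gamma\simeq f\}
\qquad\text{and}\qquad
\{\pi\in\Aut(G): \pi f\simeq f\}
\]
are groups, namely the stabilisers of the component of~$f$.

\section{A criterion from long cylinders}\label{sec:crit}

A path of colourings from $c$ to $c\gamma$ allows us to colour a cylinder
over~$T$ whose ends are attached to~$T$ by the identity and by~$\gamma$.
This leads to the following criterion.

\begin{thm}\label{thm:crit}
Let $c\colon T\to K_{\chi(T)}$ satisfy $c\gamma\simeq c$ for all
$\gamma\in\End(T)$. Then $\Hom(T,G)$ is non-empty and connected for some
graph~$G$ with $\chi(G)=\chi(T)$.
\end{thm}

\begin{rem}
For graphs with $\End(T)=\Aut(T)$ this is the criterion of
\cite[Section~3]{S2}, a special case of \cite[Theorem~10.1]{S1}, which in
turn draws on~\cite{Doch,DS}. The move used below is the usual fold,
compare~\cite{BK1}. Matsushita~\cite{Mat} also attaches long cylinders in
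order to control Hom complexes.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For each $\gamma\in\End(T)$ choose a path
$c=c^\gamma_0,\dots,c^\gamma_L=c\gamma$. Repeating terms, we give all
these paths the same length $L\ge|V(T)|+3$. The graph~$G$ has the vertices
of~$T$ and new vertices $(v,t)_\gamma$ for $v\in V(T)$, $0<t<L$ and
$\gamma\in\End(T)$. Those with given $t$ and~$\gamma$ form
\emph{layer~$t$ of the cylinder~$\gamma$}. We also write $(v,0)_\gamma=v$
and $(v,L)_\gamma=\gamma(v)$. The edges of~$G$ are
\[
(v,s)_\gamma\sim(w,t)_\gamma
\qquad\text{for $v\sim w$ and $s,t\in\{0,\dots,L\}$ with $|s-t|\le1$}.
\]
Then $T$ is an induced subgraph of~$G$; let $\iota$ be its inclusion. The
rule $(v,t)_\gamma\mapsto c^\gamma_t(v)$ extends $c$ to~$G$. It is a
colouring because, for an edge as above, $c^\gamma_s$ and $c^\gamma_t$
agree at $v$ or at~$w$. Hence $\chi(G)=\chi(T)$.

\smallskip
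\noindent\emph{Claim. If $f\colon T\to G$ misses layer~$p$ of the
cylinder~$\gamma$, where $0<p<L$, then $f\simeq f'$, where $f'$ is obtained
by replacing each value $(v,t)_\gamma$ by~$v$ if $0<t<p$, and by
$\gamma(v)$ if $p<t<L$.}

\smallskip
Among the values $f(u)=(v,t)_\gamma$ with $0<t<p$, take one with the
largest~$t$. As $f$ misses layer $t+1$, it sends each neighbour of~$u$ to
some $(w,t)_\gamma$ or $(w,t-1)_\gamma$ with $w\sim v$. We may therefore
change $f(u)$ to $(v,t-1)_\gamma$. Repeat this until the layers below~$p$
are empty, and push the values above~$p$ upwards in the same way. This
proves the claim.

\smallskip
A cylinder has more than $|V(T)|$ layers, so any $f\colon T\to G$ misses
one of them. Applying the claim to each cylinder in turn moves the image
of~$f$ into~$T$. Thus $f\simeq\iota\gamma$ for some $\gamma\in\End(T)$.
Finally, the claim turns the homomorphism $v\mapsto(v,2)_\gamma$ into
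$\iota\gamma$ if we take $p=1$, and into~$\iota$ if we take $p=3$. So
$f\simeq\iota$ for every~$f$.
\end{proof}

\section{Recolourings of stable Kneser graphs}\label{sec:sg}

\begin{defn}\label{def:sg}
For $n\ge1$ and $k\ge0$ put $m=2n+k$, and identify $\mathbb Z_m$ with
$\{0,\dots,m-1\}$. The \emph{stable Kneser graph} $SG_{n,k}$ has as
vertices the $n$-subsets of $\mathbb Z_m$ which contain no pair
$\{x,x+1\}$, and as edges the pairs of disjoint sets.
\end{defn}

The largest and smallest elements of a vertex differ by at least $2n-2$.
Hence the only vertex disjoint from $\{0,\dots,k\}$ is
\[
A=\{k+1,k+3,\dots,m-1\}.
\]
In particular, every vertex meets $\{0,\dots,k+1\}$. We take this set as
$V(K_{k+2})$ and call its elements colours.

\begin{defn}
A \emph{choice colouring} is a map $d\colon V(SG_{n,k})\to\{0,\dots,k+1\}$
with $d(S)\in S$ for all~$S$. We write $c$ for the choice colouring
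$c(S)=\min S$.
\end{defn}

Any such map is a colouring, since disjoint sets receive different
elements. We can therefore pass from one to another by changing the values
one at a time:
\begin{equation}\label{eq:choice}
d\simeq c\qquad\text{for every choice colouring~$d$}.
\end{equation}

\begin{thm}\label{thm:sg}
If $k\equiv3\pmod4$ and $n\ge2$, then $c\gamma\simeq c$ for all
$\gamma\in\Aut(SG_{n,k})$.
\end{thm}

We begin with permutations of the colours, for which the following lemma
does the work.

\begin{lem}\label{lem:triangle}
Let $d$ be a colouring of any graph, and let $i,j,z$ be distinct colours.
If exactly one vertex has colour~$z$ and no triangle has the colours
$i,j,z$, then $(i\;z)\,d\simeq(j\;z)\,d$.
\end{lem}

\begin{proof}
Let $a$ be the vertex of colour~$z$, let $I=d^{-1}(i)$ and $J=d^{-1}(j)$,
and let $N$ be the set of neighbours of~$a$ in $I\cup J$. By hypothesis
$N$ is independent. In the colouring $(i\;z)\,d$, the colours $i,z,j$
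occupy $\{a\},I,J$ respectively. Going one vertex at a time, give
$I\setminus N$ the colour~$i$, and then give $J\cap N$ the colour~$z$. This
is allowed because $\{a\}\cup(I\setminus N)$ and~$N$ are independent.

The result has colour~$i$ at~$a$, has colour~$z$ on~$N$, and agrees
with~$d$ elsewhere. By symmetry, $(j\;z)\,d$ leads to the same colouring
except that $a$ has colour~$j$. These two differ at only one vertex.
\end{proof}

\begin{rem}
For a $5$-cycle the lemma amounts to the recolouring tabulated in
\cite[Section~4]{S2}. The next proposition is also obtained there, by the
induction mentioned in the introduction.
\end{rem}

\begin{prop}\label{prop:even}
If $n\ge2$, then $\pi c\simeq c$ for every even permutation~$\pi$ of the
colours.
\end{prop}

\begin{proof}
The transpositions $\tau_i=(i\;\,k{+}1)$, $0\le i\le k$, generate the
symmetric group, so the products $\tau_j\tau_i$ with $i\ne j$ generate the
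alternating group. It is thus enough to show $\tau_ic\simeq\tau_jc$ for
distinct $i,j\le k$.

List the colours in an order ending with $i,j,k+1$, and let $d(S)$ be the
first colour of the list which belongs to~$S$. Only $A$ receives the colour
$k+1$. The sets of colour $i$, $j$ or $k+1$ avoid the other $k-1$ colours,
so they lie in a common set of
\[
m-(k-1)=2n+1<3n
\]
points, and no three of them are pairwise disjoint. Now \eqref{eq:choice}
and Lemma~\ref{lem:triangle} give
$\tau_ic\simeq\tau_id\simeq\tau_jd\simeq\tau_jc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
The reflections $x\mapsto k-x$ and $x\mapsto k+1-x$ of $\mathbb Z_m$
compose to $x\mapsto x+1$, so by Braun's theorem they generate
$\Aut(SG_{n,k})$. We therefore need only show $c\rho\simeq c$ for
$\rho(x)=\ell-x$ with $\ell\in\{k,k+1\}$.

Let $\pi$ be the permutation of the colours which agrees with~$\rho$ on the
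$\rho$-invariant set $W=\{0,\dots,\ell\}$, and which fixes $k+1$ if
$\ell=k$. For either value of~$\ell$ it consists of $(k+1)/2$ disjoint
transpositions, so it is even.

Moreover, $\pi c\rho$ is a choice colouring. If $S$ meets~$W$, then
$\min\rho(S)\in W$, and the colour of~$S$ is $\rho(\min\rho(S))\in S$. If
not, then $\ell=k$ and $S=\rho(S)=A$, and the colour is $k+1\in S$. Hence
$\pi c\rho\simeq c$ by~\eqref{eq:choice}, and Proposition~\ref{prop:even}
yields $c\rho\simeq\pi^{-1}c\simeq c$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Schrijver's theorem, $c$ uses $\chi(SG_{n,k})$ colours and no
endomorphism of $SG_{n,k}$ can miss a vertex. As the graph is finite, its
endomorphisms are therefore automorphisms. So Theorem~\ref{thm:sg}
verifies the hypothesis of Theorem~\ref{thm:crit} for $T=SG_{n,k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK1}
E.~Babson and D.~N. Kozlov, \emph{Complexes of graph homomorphisms},
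Israel J. Math. \textbf{152} (2006), 285--312.

\bibitem{BK2}
E.~Babson and D.~N. Kozlov, \emph{Proof of the Lov\'asz conjecture},
Ann. of Math. (2) \textbf{165} (2007), 965--1007.

\bibitem{Braun}
B.~Braun, \emph{Symmetries of the stable Kneser graphs},
Adv. in Appl. Math. \textbf{45} (2010), 12--14.

\bibitem{Doch}
A.~Dochtermann, \emph{The universality of Hom complexes of graphs},
Combinatorica \textbf{29} (2009), 433--448.

\bibitem{DS}
A.~Dochtermann and C.~Schultz, \emph{Topology of Hom complexes and test
graphs for bounding chromatic number}, arXiv:0907.5079.

\bibitem{HL}
S.~Hoory and N.~Linial, \emph{A counterexample to a conjecture of Bj\"orner
and Lov\'asz on the $\chi$-coloring complex},
J. Combin. Theory Ser. B \textbf{95} (2005), 346--349.

\bibitem{Lov}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy},
J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

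\bibitem{Mat}
T.~Matsushita, \emph{Homotopy types of the Hom complexes of graphs},
arXiv:1509.03855.

\bibitem{Schr}
A.~Schrijver, \emph{Vertex-critical subgraphs of Kneser graphs},
Nieuw Arch. Wisk. (3) \textbf{26} (1978), 454--461.

\bibitem{S1}
C.~Schultz, \emph{The equivariant topology of stable Kneser graphs},
arXiv:1003.5688.

\bibitem{S2}
C.~Schultz, \emph{Paths of homomorphisms from stable Kneser graphs},
arXiv:1006.0474.

\end{thebibliography}

\end{document}
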